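# Basin boundaries in high dimension: Which Lyapunov exponent sets their co-dimension?

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an exact formula for the co-dimension $\alpha$ of a hyperbolic basin boundary in any dimension. For an ergodic measure $\mu$ on the boundary, let $\kappa(\mu)$ be the sum of the positive Lyapunov exponents minus the entropy. Let $\lambda_*(\mu)$ be the fastest rate at which two trajectories with different outcomes separate. This rate is always a Lyapunov exponent, but it need be neither the cross-boundary nor the maximal one. We prove that the box dimension exists and that $\alpha=\min_\mu\kappa(\mu)/\lambda_*(\mu)$ for every $C^2$ repeller, and every saddle with Lipschitz stable holonomy, that separates two basins. No genericity, conformality, domination or skew-product structure is assumed. The inequality $\alpha\le\kappa(\mu)/\lambda_*(\mu)$ holds without hyperbolicity. We also obtain a coordinate-free condition for roughness. Without the assumption on the holonomy, a hyperbolic basin boundary can fail to have a box dimension.

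## 1 Introduction

In a bistable system, the outcome of an experiment is decided near a nonattracting invariant set that lies in the basin boundary. Lyapunov exponents (LEs) measure the local instability of this set, and the escape rate $\kappa$ measures how quickly trajectories leave it. The predictability of the outcome is measured by the uncertainty exponent $\alpha$. The fraction of initial conditions within $\epsilon$ of the boundary scales as $\epsilon^\alpha$, so $\alpha$ is the box co-dimension of the boundary [1].

For a filamentary boundary, which is locally a Cantor set of smooth hypersurfaces, these numbers are tied by the Kantz–Grassberger relation [2],

$$\alpha\approx\kappa/\lambda_x,\tag{KG}$$

where $\lambda_x$ is the LE across the filaments. A boundary can also be rough. Grebogi et al. [3] found this in 2D maps for which $\lambda_x$ is not the maximal LE. Bódai and Lucarini [4] argued that the same condition applies in any dimension, and they generalized (KG) to

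$$\alpha\approx\kappa/\lambda_{\max}.\tag{BL}$$

Their derivation uses formulae that Hunt, Ott and Yorke [5] conjectured for typical systems, and it identifies the box and information dimensions. Sweet and Ott [6] exhibited atypical systems with fractal boundaries to which those formulae do not apply.

Exact results need low dimension, special structure or typicality. They cover graphs over linear torus maps [7], over one-dimensional expanding maps [8] and over hyperbolic surface maps [9], as well as low-dimensional hyperbolic boundaries [10]. For general repellers, the zero of the singular value pressure bounds the dimension from above [11, 12], and a related bound holds for stable sets [13]. Li, Pan, Tong and Xu [14] recently proved that this zero equals the Hausdorff and box dimensions for generic surface repellers, and for dominated, non-integrable ones. Higher-dimensional affine systems are treated in [15]. The bound is not attained by every system. Indeed, invariant sets of expanding maps [16], and even self-affine sets [17], may have no box dimension.

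We show that a set which separates two basins behaves better. Our main result (Theorem 4) is that $\alpha$ exists and

$$\boxed{\ \alpha=\min_{\mu\ \mathrm{ergodic}}\ \frac{\kappa(\mu)}{\lambda_*(\mu)}\ }\tag{1}$$

for every repelling boundary, and for every saddle boundary with Lipschitz stable holonomy. The formula covers filamentary, rough and mixed boundaries, including the atypical ones. The denominator is the largest LE whose strong unstable manifolds cross the boundary. We prove that it is also the growth rate of the distance to the boundary, and this identity is what makes the upper and lower estimates meet.

Three ideas have precedents. The use of the intermediate value theorem to bound a box dimension from below comes from [8, 9]. For a fixed linear dilation, Charina and Protasov [18] computed regularity separately on each spectral subspace. Arnaud [19] related LEs to limiting tangent cones of invariant sets of twist maps.

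In Sec. 2 we prove a condition for roughness and the dimension formulae. In Sec. 3 we introduce minimal models. In Sec. 4 we calculate the dimension of a model that violates the holonomy assumption. Sec. 5 discusses the results and some open questions.

## 2 Theory

### 2.1 Setting

Let $f$ be a $C^2$ diffeomorphism of a complete $D$-dimensional Riemannian manifold. The basins $B_+,B_-$ are disjoint open sets with dense union and $f^{-1}B_\pm=B_\pm$. The boundary $S$ is the complement of their union. We write $\Delta(z)=d(z,S)$. For a bounded open set $\Omega$ containing the invariant set under discussion, put

$$V(\epsilon)=\operatorname{vol}\{z\in\Omega:\Delta(z)\le\epsilon\}.$$

Let $\underline\alpha$ and $\overline\alpha$ be the lower and upper limits of $\ln V(\epsilon)/\ln\epsilon$ as $\epsilon\to0$. When they agree, their value is $\alpha$.

All measures are invariant probabilities with compact support in $S$. An ergodic $\mu$ has entropy $h(\mu)$ and distinct LEs $\lambda_1>\lambda_2>\cdots$ with multiplicities $d_i$. Let the first $J$ be the positive ones, and put

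$$\Sigma=\sum_{i\le J}d_i\lambda_i,\qquad\kappa(\mu)=\Sigma-h(\mu).$$

Ruelle's inequality gives $\kappa(\mu)\ge0$. The separation rate of two trajectories is

$$\lambda(z,z')=\liminf_{n\to\infty}-\tfrac1n\ln d(f^{-n}z,f^{-n}z'),$$

and $W^u(x)=\{z:\lambda(z,x)>0\}$. We define the *splitting exponent*

$$\lambda_*(x)=\sup\{\lambda(z^+,z^-):z^\pm\in W^u(x)\cap B_\pm\},\tag{2}$$

with value $0$ if there is no such pair. This function is invariant. It is $\mu$-measurable because its superlevel sets are projections of Borel sets. It therefore equals a constant $\lambda_*(\mu)$ almost everywhere.

Some results use the following assumptions.

**(H)** $S$ is the stable set of a compact, locally maximal hyperbolic set $\Lambda$, which is Lyapunov stable for $f|_S$. For every $x\in\Lambda$, $W^u(x)$ meets both basins.

**(L)** The holonomies along local stable manifolds, from $\Lambda\cap W^u_{\rm loc}(x)$ to nearby unstable discs, are bi-Lipschitz with a uniform constant $L$. An unstable disc is a small disc of dimension $\dim E^u$ tangent to an invariant unstable cone field.

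Under (H), let $\theta<1$ bound the contraction along stable manifolds and the backward contraction along unstable ones. We use three consequences of (H).

- By shadowing and local product structure, a point of $S$ near $x\in\Lambda$ lies on the local stable manifold of a nearby point of $\Lambda\cap W^u_{\rm loc}(x)$.
- By Lyapunov stability, $S\cap W^u(x)\subset\Lambda$.
- Every $x\in\Lambda$ is approached along $W^u_{\rm loc}(x)$ by both basins. Indeed, the sets $\{x:W^u_{\rm loc}(f^{-k}x)\text{ meets both basins}\}$ are open, increase with $k$ and cover $\Lambda$. Hence every local unstable manifold meets both basins, and we can pull back from $f^nx$.

Assumption (L) follows from the bunching condition

$$\|Df^N|_{E^s_x}\|\,\|Df^N|_{E^u_x}\|\,\|(Df^N|_{E^u_x})^{-1}\|<1\quad\text{on }\Lambda,\text{ for some }N.\tag{3}$$

This is the classical invariant section argument [20]. For nearby $p,p'\in S$, let $\omega(p,p')$ be the angle between their stable tangent planes divided by $d(p,p')$. Condition (3) gives $\omega(p,p')\le\vartheta\,\omega(f^Np,f^Np')+C$ with $\vartheta<1$. Iteration bounds $\omega$, and Gronwall's inequality along the leaves gives (L).

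**Noninvertible maps.** The proofs need only that $f$ is a local diffeomorphism which is injective near the invariant set, with $f^{-n}$ read along orbits converging to that set. Any $C^2$ local diffeomorphism can be put in this form. Replace it by

$$(z,v)\mapsto(f(z),\iota(z)+cv),$$

where $\iota$ is a Euclidean embedding and $c>0$ is small. The invariant set is replaced by its space of full orbits. The quantities $\alpha$, $\Delta$, $\kappa(\mu)$ and $\lambda_*(\mu)$ are unchanged. For an expanding repeller, the stable manifolds of the extension are the $v$-fibres, so **(L) holds for every repeller**. The same device lets us assume that a negative LE is present.

**Local coordinates.** We use Lyapunov charts [21]. Write $\mathbb R^D=\bigoplus E_i$ with $\dim E_i=d_i$, and let $|z|$ be the maximum of the Euclidean norms of the components. Given $\eta,\delta>0$, there is a function $\ell\ge1$ on an invariant set of full measure, with $\ell(f^{\pm1}x)\le e^\eta\ell(x)$. There are charts $\Psi_x$ on $\{|z|\le1/\ell(x)\}$ with $\Psi_x(0)=x$ and

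$$d(\Psi_xz,\Psi_xz')\le|z-z'|\le\ell(x)\,d(\Psi_xz,\Psi_xz').$$

In these charts $f$ extends, by a cut-off, to diffeomorphisms $F_x$ of $\mathbb R^D$ with $F_x(0)=0$ and $\|DF_x-A_x\|\le\delta$. The linear map $A_x$ preserves each $E_i$ and stretches its vectors by factors between $e^{\lambda_i-\eta}$ and $e^{\lambda_i+\eta}$. We may multiply $\ell$ by any large constant.

We identify points with their coordinates and write $z_n=F^nz$ for compositions along the orbit. These are true orbits while they remain in the charts. We take $10\eta$ smaller than the gaps between $\lambda_1,\dots,\lambda_J,0$, and under (H) smaller than $\ln(1/\theta)$. We take $\delta\ll\eta$.

Fix $j\le J$. Put $E=\bigoplus_{i\le j}E_i$, $G=\bigoplus_{i>j}E_i$ and $\gamma=\lambda_j-\lambda_{j+1}-4\eta>\eta$. A vector $v$ is *$j$-fast* if $|v_G|\le|v_E|$, and *$j$-slow* otherwise. A *$j$-graph* is the graph of a 1-Lipschitz map $E\to G$. For $v=z-z'$ and $v'=Fz-Fz'$ we have $|v'-A_xv|\le\delta|v|$. This gives the following facts.

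**(C1)** If $v$ is $j$-fast, then so is $v'$, and $|v'|\ge e^{\lambda_j-2\eta}|v|$. If $v'$ is $j$-slow, then so is $v$, and $|v'|\le e^{\lambda_{j+1}+2\eta}|v|$. In all cases $|v'|\le e^{\lambda_1+2\eta}|v|$.

**(C2)** $F$ maps $j$-graphs onto $j$-graphs. On a smooth $J$-graph its Jacobian in $E$-coordinates is at most $e^{\Sigma+2D\eta}$.

**(C3)** Through every $z$ passes a $j$-graph $\mathcal F_j(z)$ whose backward images are all $j$-graphs. It is obtained as a subsequential limit of $F^n(z_{-n}+E)$.

**(C4)** Suppose that $|z-z'|\le2$ and that $z_{-n}-z'_{-n}$ is $j$-fast for all $n\ge0$. Given $\sigma_0>0$, there are $m$ and $\sigma>0$, independent of $x,z,z'$, with this property: if the $F^m$-image $\Gamma$ of a $j$-graph passes within $\sigma$ of $z$, then it passes within $\sigma_0$ of $z'$.

To prove (C4), take $y,y'\in\Gamma$ with $|y-z|\le\sigma$ and $y'_E=z'_E$. The vector $y'-z'$ is zero or $j$-slow, so

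$$|y'-z'|\le e^{m(\lambda_{j+1}+2\eta)}\big(|y'_{-m}-y_{-m}|+|y_{-m}-z_{-m}|+|z_{-m}-z'_{-m}|\big).$$

The first and third differences are $j$-fast. The right side is thus at most $e^{-m\gamma}(4+\sigma)+C^m\sigma$. Choose first $m$ and then $\sigma$.

**Lemma 1.** *For almost every $x$ and all distinct $z,z'\in W^u(x)$, the rate $\lambda(z,z')$ is one of $\lambda_1,\dots,\lambda_J$. It is at least $\lambda_j$ exactly when $z_{-n}-z'_{-n}$ is $j$-fast for all large $n$. In particular, a nonzero $\lambda_*(\mu)$ is an LE and is attained by a pair.*

*Proof.* First take $\eta$ small compared with $\lambda(z,x)$ and $\lambda(z',x)$. Both backward orbits then eventually stay in the charts. Their difference is $J$-fast for all large $n$, since otherwise (C1) would prevent it from shrinking faster than $e^{-2\eta n}$.

Let $j$ be the least index for which it is $j$-fast for all large $n$. If $j>1$, it is $(j-1)$-slow for all large $n$. By (C1), $\lambda(z,z')$ is within $3\eta$ of $\lambda_j$. Letting $\eta\to0$ along a sequence proves the first assertion. All rates are therefore at least $\lambda_J$, so the same argument applies to every admissible $\eta$. This proves the second assertion. ∎

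We call $\{z':\lambda(z,z')\ge\lambda_j\}$ the *$j$-leaf* of $z\in W^u(x)$. It is the strong unstable manifold of $z$. By (C4) it is given locally by $\mathcal F_j(z)$.

### 2.2 Condition for roughness

A rough boundary has no preferred transverse direction. We therefore define cross-boundary exponents through the distance $\Delta$. For $x\in S$ put

$$a_n^+(x)=\limsup_{z\to x,\ z\notin S}\ln\frac{\Delta(f^nz)}{\Delta(z)},$$

and define $a_n^-$ with the lower limit. On compact invariant sets these functions are $O(n)$. The sequence $a_n^+$ is upper semicontinuous and subadditive, and $a_n^-$ is lower semicontinuous and superadditive. Set

$$\chi_\pm(\mu)=\lim_{n\to\infty}\frac1n\int a_n^\pm\,d\mu.$$

A *normal* at $p\in S$ is a nonzero covector that annihilates the tangent hyperplane of an open ball which touches $S$ at $p$ and is disjoint from $S$. Let $\mathcal N(x)$ be the cone of limits of normals at points $p\to x$. This is a symmetrized limiting normal cone [22]. It is nontrivial, and it is invariant under $f_*\xi=\xi\circ Df^{-1}$.

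We call $S$ *rough at $x$* if $\mathcal N(x)$ is more than a line. A filamentary boundary with continuously varying tangent planes is nowhere rough.

**Theorem 1.** *Let $\mu$ be ergodic. If $\chi_-<\chi_+$, then $S$ is rough at almost every point. If $\chi_-=\chi_+$, this number is an LE, and if that LE is simple, then $S$ is rough at almost no point.*

*Proof.* We first show that

$$a_n^+(x)=\max_{\xi}\ln\frac{|\xi|}{|f^n_*\xi|},\qquad a_n^-(x)=\min_{\xi}\ln\frac{|\xi|}{|f^n_*\xi|},\tag{4}$$

where $\xi$ ranges over $\mathcal N(x)\setminus\{0\}$.

Almost everywhere, $d\Delta$ is zero or is the parallel transport of a unit normal at the nearest point of $S$. Hence the Lipschitz constant of $\Delta\circ f^n$ on balls shrinking to $x$ has limit at most $\max|\xi|/|f^n_*\xi|$. Since $\Delta\circ f^n$ vanishes on $S$, this bounds $a_n^+$ from above.

Conversely, let $\xi$ be a normal at $p$, and let $z\to p$ along the radius of its ball. Then $\Delta(z)=d(z,p)$. The image of the ball misses $S$, so

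$$\Delta(f^nz)\ge\big(|\xi|/|f^n_*\xi|+o(1)\big)\,d(z,p).$$

Upper semicontinuity passes this bound to limits of normals. The formula for $a_n^-$ follows by applying the same argument to $f^{-n}$.

Roughness is an invariant property, so it has measure zero or one. If $\mathcal N$ is almost everywhere a line, (4) gives $\chi_-=\chi_+$.

Now suppose that $\chi_-=\chi_+=\chi$. By Kingman's theorem, $a_n^\pm(x)/n$ and $a_n^\pm(f^{-n}x)/n$ tend to $\chi$ almost everywhere. By (4), every nonzero $\xi\in\mathcal N(x)$ satisfies $n^{-1}\ln|f_*^n\xi|\to-\chi$ as $n\to\pm\infty$. Thus $\mathcal N(x)$ lies in one dual Oseledets space, which is a line if $\chi$ is simple. ∎

The next lemma turns the infinitesimal quantity $a_m^+$ into an estimate at a finite distance from $S$. We write $\psi_n=\sum_{k<n}\psi\circ f^k$.

**Lemma 2.** *Let $K\subset S$ be compact and invariant, and let $\psi>a_m^+/m$ be continuous on $K$. There are $\rho,C>0$ such that*

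$$\Delta(f^nz)\le Ce^{\psi_n(x)}\Delta(z)$$

*whenever $x\in K$ and $d(f^kz,f^kx)\le\rho$ for $0\le k\le n$.*

*Proof.* By compactness there is $\rho$ such that $\Delta(f^mz)\le e^{m\psi(x)}\Delta(z)$ whenever $d(z,x)\le\rho$. Cut the orbit into blocks of length $m$ in each of the $m$ possible ways, and average the logarithms of the resulting inequalities. The incomplete end blocks contribute a constant. ∎

We now identify $\chi_+$. Part (iii) is the key step towards (1).

**Theorem 2.** *Let $\mu$ be ergodic with $\lambda_*=\lambda_*(\mu)>0$.*

*(i) $\lambda_*\le\chi_+\le\lambda_1$.*

*(ii) Under (H), for almost every $x$, the set $\Lambda\cap W^u(x)$ is a union of $j$-leaves if and only if $\lambda_j>\lambda_*$.*

*(iii) Under (H) and (L), $\chi_+=\lambda_*$.*

*Proof of (i).* The upper bound follows from $a_n^+\le\ln\|Df^n\|$. For the lower bound, choose $m$ and $\psi$ as in Lemma 2 with $\int\psi\,d\mu\le\chi_++\eta$. Let $z^\pm$ attain $\lambda_*$. A path between the two basins meets $S$, so

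$$\Delta(f^{-n}z^+)\le d(f^{-n}z^+,f^{-n}z^-).$$

Lemma 2 and Birkhoff's theorem bound the left side below by $e^{-n(\chi_++\eta)-o(n)}$. Let $\eta\to0$.

*Proof of (ii).* Suppose that $\lambda_j\le\lambda_*$. Far enough in the past, a pair attaining $\lambda_*$ lies on a connected piece of one $j$-leaf. That leaf meets $S$ and is not contained in it.

Now suppose that $\lambda_j>\lambda_*$, and that the $j$-leaf of $q\in\Lambda\cap W^u(x)$ contains a point $q'\notin\Lambda$, say $q'\in B_+$. Go back in time until both backward orbits lie well inside the charts, with $j$-fast differences.

There are points $y\in B_-$ arbitrarily close to $q$ along its local unstable manifold. By (C4), $\mathcal F_j(y)$ contains a point $y'$ so close to $q'$ that $y'\in B_+$. By (C1), the backward orbit of $y'$ stays in the charts, and $\lambda(y,y')\ge\lambda_j-2\eta>\lambda_*$. This contradicts (2).

*Proof of (iii).* By (i) we may assume that $\lambda_*=\lambda_{j+1}$ with $j\ge1$. Part (ii) describes $S$ only inside unstable manifolds. We use (L) to extend that description to a full neighbourhood.

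*Claim. For almost every $x$ there is $t>0$ such that, if $p\in S$, $u\in E$ and $|p|,|u|<t$, then there is $p'\in S$ with $p'_E=u$ and $p'-p$ $j$-fast.*

Write $\ell=\ell(x)$. Fix a large $N$. Then fix $R>0$ so small that the orbit segments below stay in the charts at times $-N,\dots,0$. Below, $o(1)$ refers to $p\to x$.

The point $f^{-N}p$ lies on the local stable manifold of $f^{-N}q$, where $q\in\Lambda\cap W^u_{\rm loc}(x)$ and $|q|=o(1)$. For $w\in E$ with $|w|\le R$, let $q(w)$ be the point of $\mathcal F_j(q)$ with $E$-coordinate $w$. By (ii), $q(w)\in\Lambda$.

Slide $f^{-N}q(w)$ along its stable manifold to an unstable disc centred at $f^{-N}p$, and then apply $f^N$. This gives a point $p(w)\in S$ that depends continuously on $w$. By uniform transversality, the slide has length at most $C(R+o(1))$, with $C$ independent of $N$. Hence

$$|p(w)-q(w)|\le C\ell\theta^N(R+o(1))\le R/2$$

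if $N$ is large enough.

For $|u|\le R/2$, the map $w\mapsto u+w-p(w)_E$ sends the $R$-ball into itself. Brouwer's theorem gives $w$ with $p(w)_E=u$. Put $p'=p(w)$ and $q'=q(w)$.

Suppose that $p'-p$ is $j$-slow. We apply (C1) to $p'-p$, then (L) at time $-N$, then (C1) to $q'-q$, and finally (L) at time $0$:

$$
\begin{aligned}
|p'-p|&\le e^{N(\lambda_{j+1}+2\eta)}\,|p'_{-N}-p_{-N}|\\
&\le e^{N(\lambda_{j+1}+2\eta)}\,e^{\eta N}\ell L\,|q'_{-N}-q_{-N}|\\
&\le e^{-N(\gamma-\eta)}\,\ell L\,|q'-q|\\
&\le e^{-N(\gamma-\eta)}\,\ell^2L^2\,|p'-p|.
\end{aligned}
$$

This is impossible if $N$ is large enough in terms of $\ell$ and $L$. The claim follows.

For $z$ near $x$, define

$$g_x(z)=\min\{|p-z|:p\in S,\ p_E=z_E\}.$$

Applying the claim to a nearest point of $S$ gives $\Delta\le g_x\le2\ell(x)\Delta$ near $x$. If $p$ attains $g_x(z)$, then $p-z\in G$, so

$$|(Fp-Fz)_E|\le\delta\,g_x(z),\qquad|Fp-Fz|\le(e^{\lambda_{j+1}+\eta}+\delta)\,g_x(z).$$

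The claim at $fx$ moves $Fp$ to a point of $S$ with the same $E$-coordinate as $Fz$, through a distance at most $\delta g_x(z)$. Thus

$$g_{fx}(Fz)\le e^{\lambda_{j+1}+2\eta}g_x(z)$$

for $z$ near $x$. It follows that $a_n^+(x)\le n(\lambda_*+2\eta)+\ln2\ell(x)$. Let $n\to\infty$ and then $\eta\to0$. ∎

Theorems 1 and 2 give the condition for roughness. In any system, $\chi_-<\lambda_*$ implies roughness almost everywhere. Under (H) and (L), if $\lambda_*$ is simple, then

$$S\text{ is rough almost everywhere}\iff\chi_-(\mu)<\lambda_*(\mu).\tag{5}$$

This replaces the condition $\lambda_x<\lambda_{\max}$ of [3, 4].

### 2.3 Dimension formulae

#### 2.3.1 A bound without hyperbolicity

**Theorem 3.** *For every ergodic $\mu$ with $\lambda_*(\mu)>0$,*

$$\overline\alpha\le\kappa(\mu)/\lambda_*(\mu).$$

*Neither (H) nor (L) is needed, and zero LEs are allowed.*

*Proof.* Write $\lambda_*=\lambda_j$ and $h=h(\mu)$, and fix $\eta$. By the Brin–Katok theorem [23] and ergodicity, there is $\rho>0$ such that

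$$\mu\{y':d(f^{-k}y,f^{-k}y')\le\rho,\ 0\le k\le n\}\le e^{-n(h-\eta)}\tag{6}$$

for almost every $y$ and all $n\ge n_0(y)$. We may assume that the $\rho$-neighbourhood of the support of $\mu$ lies in $\Omega$, and that $\ell\ge3/\rho$.

Pull back pairs that attain $\lambda_*$, and use Lemma 1. A countable decomposition gives constants $\ell_0$ and $\sigma_0\le1/(4\ell_0)$, and a set $Y$ of outer measure $\mu^*(Y)>0$. On $Y$, the function $n_0$ is bounded and $\ell\le\ell_0$. The chart at each $y\in Y$ contains points $z^\pm$ such that:

- $|z^\pm|\le1/(4\ell(y))$, and the $\sigma_0$-balls about $z^\pm$ lie in $B_\pm$;
- for all $n\ge0$, the vector $z^+_{-n}-z^-_{-n}$ is $j$-fast and $z^+_{-n}$ is $J$-fast.

Take $m$ and $\sigma\le\sigma_0$ from (C4). Split $z=(z^u,z^{cs})$ into its components with positive and nonpositive LEs. For $y\in Y$ and large $n$, define in the coordinates at $x=f^{-n}y$

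$$Z=\{z:|z^{cs}|\le e^{-4\eta n},\ |z_n-z^+|\le\sigma\}.$$

*The points of $Z$ are close to $S$.* Let $z\in Z$. Applying (C4) to $F^n(z+E)$ gives $z'\in z+E$ with $|z'_n-z^-|\le\sigma_0$. By (C1),

$$|z-z'|\le\epsilon_n:=e^{-n(\lambda_j-2\eta)}.$$

Both orbits stay in the charts for $0\le k\le n$. Indeed, if $z_k$ is $J$-fast, then $|z_k|\le e^{-(n-k)(\lambda_J-2\eta)}/\ell(y)$. If it is $J$-slow, then $|z_k|\le e^{2\eta k}|z^{cs}|\le e^{-2\eta n}$. For large $n$, either bound is at most $1/\ell(f^kx)$. The same argument applies to $z'$. Hence $z\in B_+$, $z'\in B_-$, and $\Delta(z)\le\epsilon_n$.

*The volume of $Z$.* Fix $w$ with $|w|\le e^{-4\eta n}$. The $F^n$-image of the plane $\{z^{cs}=w\}$ is a $J$-graph. By (C1), its point with the same unstable coordinate as $z^+$ lies within

$$e^{2\eta n}\big(e^{-4\eta n}+e^{-n(\lambda_J-2\eta)}\big)\le\sigma/2$$

of $z^+$. So the part of this graph over a ball of radius $\sigma/2$ lies in $F^nZ$. By (C2), Fubini's theorem and $\ell(x)\le\ell_0e^{\eta n}$,

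$$\operatorname{vol}\Psi_xZ\ge c\,e^{-n(\Sigma+7D\eta)},$$

with $c>0$ independent of $n$ and $y$.

*Counting.* Take a maximal subset of $Y$ whose backward orbits of length $n$ are $\rho$-separated. By (6) it has at least $\mu^*(Y)e^{n(h-\eta)}$ points. The corresponding sets $\Psi_xZ$ are disjoint, because their orbits stay within $\rho/3$ of the reference orbits. Therefore

$$V(\epsilon_n)\ge c'e^{-n(\kappa(\mu)+8D\eta)}$$

for all large $n$. Since $V$ is monotone, $\overline\alpha\le(\kappa(\mu)+8D\eta)/(\lambda_j-2\eta)$. Let $\eta\to0$. ∎

#### 2.3.2 Co-dimension of a hyperbolic basin boundary

**Theorem 4.** *Under (H), with $\mu$ ranging over the ergodic measures on $\Lambda$,*

$$\min_\mu\frac{\kappa(\mu)}{\chi_+(\mu)}\le\underline\alpha\le\overline\alpha\le\inf_\mu\frac{\kappa(\mu)}{\lambda_*(\mu)}.\tag{7}$$

*If (L) also holds, and in particular for every repeller, then $\alpha$ exists, is independent of $\Omega$, and is given by (1). The minimum in (1) is attained.*

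*Proof.* The last inequality in (7) is Theorem 3. Formula (1) follows from (7) and Theorem 2(iii). It remains to prove the first inequality.

*Choice of a potential.* Let $\phi=\ln|\det Df|_{E^u}|$. For $s\ge0$ and any invariant measure on $\Lambda$, put

$$\Phi_s(\mu)=h(\mu)-\int\phi\,d\mu+s\chi_+(\mu).$$

This functional is affine. It is upper semicontinuous, because $f|_\Lambda$ is expansive and $\chi_+=\inf_m m^{-1}\int a_m^+d\mu$. Its maximum is therefore attained at an ergodic measure.

By Theorem 2(i), $\chi_+$ lies between two positive constants. Thus $\max\Phi_s$ is continuous and strictly increasing in $s$, and its zero is $s_0=\min\kappa/\chi_+$. If $s_0=0$ there is nothing to prove, so fix $0<s<s_0$.

Replace $\chi_+$ in $\Phi_s$ by $m^{-1}\int a_m^+d\mu$. The resulting upper semicontinuous functionals decrease to $\Phi_s<0$ along $m=2^k$. By compactness, one of them is negative everywhere. Next approximate $a_m^+/m$ strictly from above by a decreasing sequence of continuous functions. The same compactness argument gives a continuous $\psi>a_m^+/m$ with

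$$\max_\mu\Big(h(\mu)+\int(s\psi-\phi)\,d\mu\Big)<0.$$

By the variational principle, $s\psi-\phi$ has negative topological pressure. Take $\rho$ small and as in Lemma 2. If $\mathcal E_n\subset\Lambda$ is a maximal $(n+1,\rho/2)$-separated set, then

$$\sum_n\sum_{x\in\mathcal E_n}e^{s\psi_n(x)-\phi_n(x)}<\infty.\tag{8}$$

*Trajectories leave at a definite distance from $S$.* Choose a compact neighbourhood $O_1$ of $\Lambda$ in which every orbit segment is $\rho/2$-shadowed by an orbit of $\Lambda$. Choose a smaller compact neighbourhood $O_0$ such that orbits starting in $S\cap O_0$ stay in the interior of $O_1$.

For $z\in O_0\setminus S$, let $n=n(z)$ be the first time at which $f^{n+1}z\notin O_1$. We claim that $\Delta(f^nz)\ge c$ for a constant $c>0$. Otherwise there is a sequence with $f^{n_i}z_i\to y\in S$, where $fy$ is not in the interior of $O_1$. If the $n_i$ are bounded, this contradicts the choice of $O_0$. If they are unbounded, the backward orbit of $y$ stays in $O_1$. Then $y\in S\cap W^u(\Lambda)=\Lambda$, which is again a contradiction.

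*The covering.* Let $z\in O_0\setminus S$ with $\Delta(z)\le\epsilon$. Its orbit stays within $\rho$ of the orbit of some $x\in\mathcal E_n$ up to time $n=n(z)$. Lemma 2 gives $c\le C\epsilon e^{\psi_n(x)}$.

The set of points that follow $x$ in this way has volume at most $Ce^{-\phi_n(x)}$. This is the Bowen–Ruelle volume lemma [24, Lemma 4.7], whose proof does not use transitivity. Hence, by (8),

$$\operatorname{vol}\{z\in O_0\setminus S:\Delta(z)\le\epsilon\}\le C\sum_n\sum_{x\in\mathcal E_n}\big(\epsilon e^{\psi_n(x)}\big)^se^{-\phi_n(x)}\le C'\epsilon^s.$$

The set $S\cap O_0$ has zero volume. Indeed, its volume is at most $C\sum_{\mathcal E_n}e^{-\phi_n}$ for every $n$, and this tends to zero because $\max\Phi_0<0$.

Finally, a fixed iterate of $f$ maps any given compact part of $S$ into the interior of $O_0$. So $V(\epsilon)\le C''\epsilon^s$ for every bounded $\Omega$. Let $s\uparrow s_0$. ∎

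The earlier formulae can be read off. For a filamentary boundary, (4) gives $\chi_+=\lambda_x$, and (1) becomes $\alpha=\min_\mu\kappa(\mu)/\lambda_x(\mu)$. This is the exact form of (KG).

The escape rate is $\kappa=\min_\mu\kappa(\mu)$, attained by the natural measure $\mu_0$ [24]. Theorem 3 gives $\overline\alpha\le\kappa/\lambda_*(\mu_0)$. Under (H) and (L), (BL) therefore gives $\alpha$ exactly when $\lambda_*(\mu_0)=\lambda_{\max}(\mu_0)$ and $\mu_0$ minimizes the ratio in (1). If $\lambda_{\max}$ is the same for all measures, then (7) shows that the first of these conditions suffices, even without (L).

## 3 Minimal models

### 3.1 A bistable variable driven by chaos

Let $T$ be a $C^2$ local diffeomorphism of a compact manifold, let $g$ be $C^2$, and let $a>1$. Consider

$$x_{n+1}=ax_n+g(y_n),\qquad y_{n+1}=T(y_n).\tag{9}$$

The basins of $x=\pm\infty$ are separated by the graph of

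$$W(y)=-\sum_{n\ge0}a^{-n-1}g(T^ny).$$

If $T$ is expanding, (H) and (L) hold. Thus this graph has a box dimension, given by (1), for every $T$ and $g$ in every dimension.

If $T$ is any diffeomorphism with an ergodic SRB measure, that measure lifts to $S$, and Pesin's formula gives $\kappa(\mu)=\ln a$. Theorem 3 then yields $\overline\alpha\le\ln a/\lambda_*(\mu)$. So a fast chaotic component makes the boundary almost space filling, provided that its fast leaves cross the boundary. This gives a rigorous version of the mechanism proposed in [4].

The splitting exponent can lie strictly inside the positive spectrum. Take $T(y,w)=(by,b'w)$ on the 2-torus and $g=\cos2\pi y$, with integers $b'>b>a$. The strongest leaves are the $w$-lines, which saturate $S$. The next leaves are Lipschitz graphs over $(y,w)$. They cannot lie in $S$, because $W$ is a nowhere differentiable Weierstrass function. By Theorem 2(ii), $\lambda_*=\ln b$ for every measure. Hence $\alpha=\ln a/\ln b$, in agreement with [7], while (KG) gives $1$ and (BL) gives $\ln a/\ln b'$.

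### 3.2 A saddle whose coupling vanishes on the invariant set

To test (L), consider

$$x_{n+1}=ax_n+g(z_n)\cos2\pi y_n,\qquad y_{n+1}=by_n\bmod1,\qquad z_{n+1}=cz_n,\tag{10}$$

with $0<c<1<a<b$, $b$ an integer, and $g(0)=0$. The boundary is the graph of

$$W(y,z)=-\sum_{n\ge0}a^{-n-1}g(c^nz)\cos2\pi b^ny.$$

Assumption (H) holds with $\Lambda=\{x=z=0\}$, and (3) reduces to $bc<a$. The unstable manifolds lie in $\{z=0\}$, where the basins are $\{\pm x>0\}$. Hence $\lambda_*=\ln a$ for every measure, and the right side of (1) equals $1$.

## 4 Calculation of the fractal dimension

We now show that (10) violates (1) when the bunching inequality is reversed. Take $\Omega=\{|z|<1,\ |x|<R\}$ with $R$ large.

Let $t=b^{-n}/2$. The Fourier coefficient at frequency $b^n$ gives

$$\int_0^1|W(y+t,z)-W(y,z)|\,dy\ge a^{-n-1}|g(c^nz)|.$$

Every point $(x,y,z)$ with $x$ between these two values of $W$ is within $t$ of $S$. Therefore

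$$V(b^{-n})\ge a^{-n-1}\int_{-1}^1|g(c^nz)|\,dz.\tag{11}$$

**The threshold in (3) is sharp.** Take $g(z)=z$ and $bc>a$. Then $W$ is locally Hölder with exponent $\beta=\ln(a/c)/\ln b<1$, so $V(\epsilon)\le C\epsilon^\beta$. Inequality (11) gives the matching lower bound. Thus

$$\alpha=\frac{\ln a+\ln(1/c)}{\ln b}<1.$$

The boundary is smooth inside every unstable manifold, yet it is fractal, and its co-dimension involves the negative LE. Sweet and Ott [6] found this mechanism in their symmetric billiard.

**The dimension need not exist.** Fix an integer $r\ge2$, and take $b>a/c^{r+1}$. Let $\varphi\ge0$ be a nonzero smooth function supported in $(c,1)$. Put $n_k=k!$ and

$$g(z)=\sum_{k\ge1}c^{(r+1)n_k}\varphi(c^{-n_k}z).$$

This function is $C^r$. It turns $W$ into a series with rapidly growing frequencies, of the kind studied in [25]. Taking $n=n_k$ in (11) gives

$$\underline\alpha\le\frac{\ln(a/c^{r+1})}{\ln b}<1.$$

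On the other hand, the first $k$ terms of $g$ contribute to $W$ a function with Lipschitz constant $O(b^{n_k})$. The remaining terms contribute $O(\epsilon_k)$ uniformly, where $\epsilon_k=c^{(r+1)n_{k+1}}$. Hence $V(\epsilon_k)\le Cb^{n_k}\epsilon_k$. Since $n_k/n_{k+1}\to0$, we obtain $\overline\alpha\ge1$.

So for every finite $r$ there is a $C^r$ system satisfying (H) whose basin boundary has no box dimension. In finite smoothness, assumption (L) cannot simply be removed from Theorem 4.

## 5 Discussion and outlook

Formula (1) makes two changes to (BL). The maximal LE is replaced by the largest LE whose leaves cross the boundary, and the natural measure is replaced by a minimum over all ergodic measures. With these changes the relation is exact for every system satisfying (H) and (L). The reason is a dichotomy that relies on having two basins. Either a family of fast leaves saturates the boundary, in which case its exponent does not amplify the distance to the boundary, or some leaf joins the two basins, in which case an open set of nearby leaves does too.

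The results also bear on the classification problem of [4]. Both sides of condition (5) are growth rates of the distance to the boundary, so no transverse coordinate has to be chosen.

Our results concern the box dimension, which governs the uncertainty of the outcome. They do not settle the conjecture of [5] on the information dimension. For saddles without (L) we have only the bounds (7), and without uniform hyperbolicity only Theorem 3. Two questions remain:

- Does $\alpha$ exist for every $C^\infty$ system satisfying (H)? The counterexample in Sec. 4 uses finite smoothness.
- For which nonuniformly hyperbolic systems, such as climate models with a chaotic atmosphere, is the infimum of the bounds in Theorem 3 equal to $\alpha$?
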